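\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathfrak m}
\newcommand{\cM}{\mathcal M}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\gsk}{\mathbf K_+}
\newcommand{\ggk}{\mathbf K}
\newcommand{\isp}{\mathrm{I_{sp}}}
\newcommand{\sub}{\subseteq}
\newcommand{\mi}{\smallsetminus}
\newcommand{\la}{\langle}
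\newcommand{\ra}{\rangle}

\title[Euler characteristic without power-boundedness]{Generalized Euler characteristic in o-minimal valued fields without power-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be any o-minimal theory of fields, possibly exponential. We show that two definable sets in a $T$-convex valued field are definably bijective if and only if they have the same dimension and the same two Euler characteristics. This determines the Grothendieck semiring, which turns out not to depend on $T$. The Hrushovski--Kazhdan lifting map is always well defined and surjective, and we compute its kernel. The kernel is generated by blowups exactly when $T$ is power-bounded. Finally, Euler characteristics exist without $T$-convexity: they are defined on all externally definable sets of any o-minimal field.
\end{abstract}

\maketitle
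\tableofcontents

\section{Introduction}

In \cite{Yin}, Yin carried the construction of Hrushovski and Kazhdan \cite{HK} over to power-bounded $T$-convex valued fields, and left as a challenge the case in which $T$ defines an exponential function. We settle that case for invariants without volume forms. We also show that Euler characteristics survive when $T$-convexity is dropped.

Throughout, $T$ is a complete o-minimal theory extending the theory RCF of real closed fields. No growth condition is imposed. A convex subring $\OO$ of a model $R$ of $T$ is \emph{$T$-convex} if it is closed under all continuous functions $R\to R$ that are definable without parameters \cite{DL}. Let $\OO\neq R$ be such a ring, $\MM$ its maximal ideal, and $\rv:R^\times\to\RV=R^\times/(1+\MM)$ the quotient map. Two categories of definable sets are attached to $(R,\OO)$: the category $\VF_*$ for the field, and the graded category $\RV[*]$ for the sort $\RV$. Taking preimages under $\rv$ gives a lifting map $\LL$ from the objects of the second to those of the first. For power-bounded $T$, the main result of \cite{Yin} (Theorems 5.40 and 5.41 there) is that $\LL$ induces an isomorphism of Grothendieck semirings
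\begin{equation}\label{HK}
\gsk\RV[*]/\isp\longrightarrow\gsk\VF_*,
\end{equation}
where $\isp$ is the congruence given by blowups. The groupification is computed explicitly. It is isomorphic to $\Z\times\Z$, and so yields two Euler characteristics.

Stout and Vermeulen \cite{SV} have since proved \eqref{HK} for all effective $1$-h-minimal fields of equicharacteristic zero, a class that includes the power-bounded $T$-convex fields. Exponential fields are not $1$-h-minimal, because the fibers of $\rv\circ\exp$ are the cosets of $\MM$ and no finite set prepares all of these. Yin \cite{YinTemp} obtained an Euler characteristic for an expansion of a power-bounded field by a ``tempered'' exponential, which factors through the valuation. Neither work treats a genuine exponential. Our results are as follows.

\begin{enumerate}[(I)]
\item For every $T$ there are two Euler characteristics $\chi_g,\chi_b$ on the definable sets of $(R,\OO)$, with $\chi_g(\OO)=1$ and $\chi_b(\OO)=-1$. They are definable in families and satisfy Fubini's theorem. Moreover,
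\[
X\text{ and }Y\text{ are definably bijective}\iff(\dim,\chi_g,\chi_b)(X)=(\dim,\chi_g,\chi_b)(Y).
\]
In particular $\ggk\VF_*\cong\Z^2$. With $r$ distinct $T$-convex subrings the same holds, with $2^r$ Euler characteristics (Theorem~\ref{class}). This description of the semiring appears to be new even for $T=\mathrm{RCF}$.

\item For every $T$, the map $\LL$ induces a surjection $\gsk\RV[*]\to\gsk\VF_*$ with an explicit kernel, and there is a canonical isomorphism
\[
\textstyle\int_+:\gsk\VF_*\longrightarrow\gsk\RV^{\mathrm{sa}}[*]/\isp,
\]
where $\RV^{\mathrm{sa}}[*]$ is the category $\RV[*]$ of the underlying real closed valued field (Theorem~\ref{lift}). The restriction to this category is necessary: \eqref{HK} is an isomorphism if and only if $T$ is power-bounded, and the same is true after groupification (Theorem~\ref{dich}).

\item The o-minimal Euler characteristic extends to all externally definable sets of any model of $T$ (Theorem~\ref{ext}). Hence, for an arbitrary proper convex subring $\OO$, the Grothendieck ring of $(R,\OO)$ maps onto $\Z^2$. Without $T$-convexity it can be larger (Example~\ref{four}).
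\end{enumerate}

The construction does not pass through $\RV$. It has three steps.
\begin{enumerate}[{Step} 1.]
\item In a saturated model of $T$ we consider the externally definable sets that are invariant over a small submodel. A ray of this kind is either a small union of open rays or a small intersection of closed rays, and we give it Euler characteristic $-1$ or $0$ accordingly. The main point is that the resulting integral satisfies Fubini's theorem (Proposition~\ref{fubini}).
\item A $T$-convex subring has a smallest and a largest extension to the saturated model. Both are invariant, and both give elementary extensions. They produce $\chi_b$ and $\chi_g$. For (III) they are replaced by an invariant heir.
\item Cell decomposition shows that there are no further additive invariants, and a cancellation argument passes from the Grothendieck ring to the semiring.
\end{enumerate}

The plan of integrating one variable at a time and checking independence of the order in the plane goes back to van den Dries \cite[Chapter~4]{D98}. Statement (I) is a valued analogue of his classification of o-minimal sets, and of Schanuel's in \cite{Sch}. A pair of Euler characteristics already occurs for o-minimal groups \cite{KF,Mar}. Traces of o-minimal sets are used to study power-bounded $T$-convex fields in \cite{YinApp}. Related invariants are studied in \cite{BF} for intersections of definably compact sets, and in \cite{Wen} for nonvaluational weakly o-minimal structures. Our construction of invariant heirs adapts an argument of Chernikov and Kaplan \cite[\S3.2]{CK}.

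We do not treat volume forms. Without $T$-convexity we do not compute the Grothendieck ring, and we do not claim a Fubini theorem over the points of $R$.

\section{Basic results on invariant sets}

\subsection{Some notation}

We extend $T$ by definitions so that it is universally axiomatized and eliminates quantifiers. Thus all substructures of models are elementary. The substructure generated by $a$ over $M$ is written $M\la a\ra$. The term \emph{$T$-definable} means definable with parameters in the language of $T$. The indicator function of $X$ is $1_X$, and its complement is $X^c$.

A \emph{lower} (\emph{upper}) \emph{ray} is a downward (upward) closed subset of a model, possibly empty or everything. A \emph{gap} is a partition of a model into a lower and an upper ray that are not $T$-definable. An element of an extension \emph{realizes} the gap if it lies between the two rays. All such elements have the same type.

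A subset of $R^n$ is \emph{externally definable} if it is the trace on $R^n$ of a $T$-definable set of an elementary extension of $R$. Every convex subset of $R$ is externally definable. Conversely, an externally definable subset of $R$ is a finite union of convex sets, and their number is bounded in externally definable families. We use the following two facts throughout.

\begin{fact}[\cite{BP}; see also \cite{Sh}]\label{BP}
Projections of externally definable sets are externally definable.
\end{fact}

\begin{fact}[{\cite[Chapter 8, (2.11)]{D98}}]\label{omin}
Two $T$-definable sets are $T$-definably bijective if and only if they have the same dimension and the same o-minimal Euler characteristic.
\end{fact}

\subsection{Integration in one variable}

Let $\U\models T$ be $\kappa$-saturated and strongly $\kappa$-homogeneous for a large $\kappa$; \emph{small} means of size less than $\kappa$. Let $N\succ\U$ be $|\U|^+$-saturated, so that every externally definable set in $\U$ is a trace from $N$. The letter $M$ denotes a small substructure of $\U$. We identify a type over $M$ with its set of realizations in $\U$.

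\begin{defn}
A subset of $\U^n$ is \emph{$M$-invariant} if it is a union of types over $M$, and \emph{invariant} if it is $M$-invariant for some $M$. It is \emph{admissible} if it is invariant and externally definable. A function $\U^n\to\Z$ is \emph{admissible} if it has finite image and admissible level sets.
\end{defn}

By Fact~\ref{BP}, any set that is first-order definable from admissible sets and points of $\U$ is admissible.

Call a lower ray \emph{open-like} if it is the union of a small nonempty family of rays $(-\infty,a)$ with $a\in\U\cup\{+\infty\}$. Call it \emph{closed-like} if it is the intersection of a small nonempty family of rays $(-\infty,a]$ with $a\in\U\cup\{-\infty\}$. The definitions for upper rays are symmetric, so that complementation exchanges the two notions.

\begin{lem}\label{rays}
Let $L$ be an $M$-invariant lower ray.
\begin{enumerate}[(i)]
\item Either $L$ is the downward closure of $L\cap M$, or $L^c$ is the upward closure of $M\mi L$. The ray $L$ is open-like or closed-like, and not both.
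\item Suppose that $L$ is not $T$-definable and $L=\{y\in\U:y<g(t)\}$, where $t$ is a tuple in $N$ and $g$ is $T$-definable over $M$. Let $s$ be a tuple in $\U$ with the same type as $t$ over $M$. Then $L$ is open-like if and only if $g(s)>g(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements strictly between $L\cap M$ and $M\mi L$ form a single type $p$, which is disjoint from $L$ or contained in $L$. This gives the two cases in (i). In the first case $L$ is closed-like if $L\cap M$ is empty or has a maximum, and open-like otherwise. The second case is symmetric. A ray of both kinds would, by saturation, be of both forms $(-\infty,a)$ and $(-\infty,b]$, which is impossible.

In (ii), since $L$ is not $T$-definable, it is open-like exactly when $p\cap L=\emptyset$. As $g(s)\in p$, this holds exactly when $g(s)\notin L$.
\end{proof}

Put $o(L)=1$ if $L$ is open-like and $o(L)=0$ if it is closed-like. Every admissible function $\varphi$ on $\U$ can be written uniquely as
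\begin{equation}\label{decomp}
\varphi=\sum_j e_j1_{L_j},\qquad\emptyset\neq L_1\subsetneq L_2\subsetneq\cdots,\quad e_j\in\Z\mi\{0\},
\end{equation}
a finite sum in which the $L_j$ are lower rays. By uniqueness, they are $M$-invariant if $\varphi$ is. Define
\[
\int\varphi=-\sum_j e_j\,o(L_j),\qquad\chi(X)=\int1_X.
\]
This integral is additive. Points have $\chi=1$, and open intervals have $\chi=-1$. An invariant ray of either direction has $\chi=-1$ if it is open-like and $\chi=0$ otherwise. In particular the integral is unchanged by $x\mapsto-x$.

\begin{lem}\label{param}
If $\varphi(x,y)$ is admissible on $\U^n\times\U$, then $x\mapsto\int\varphi(x,y)\,dy$ is admissible on $\U^n$.
\end{lem}

\begin{proof}
Let $\varphi$ be $M$-invariant. The integral is then $M$-invariant, and it clearly takes finitely many values. By cell decomposition in $N$, there are a tuple $t$ in $N$ and finitely many functions $g_i$, definable without parameters, such that the rays in the decomposition \eqref{decomp} of $\varphi(x,\cdot)$ are among
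\[
\U,\qquad\{y:y<g_i(x,t)\},\qquad\{y:y\leq g_i(x,t)\}.
\]
By Fact~\ref{BP}, the following depend on $x$ in an externally definable way: which of these rays coincide, which occur and with what coefficients, which are $T$-definable, and the value of $o$ on the $T$-definable ones.

It remains to consider an externally definable set $D$ such that, for $x\in D$, the ray $L_x=\{y:y<g(x,t)\}$ is $M\la x\ra$-invariant and not $T$-definable. Given a finite $F\sub D$, choose $s$ in $\U$ with the same type as $t$ over $M\la F\ra$. By Lemma~\ref{rays}(ii), for $x\in F$,
\[
o(L_x)=1\iff g(x,s)>g(x,t).
\]
By saturation of $N$, a single tuple $s$ in $N$ satisfies this equivalence for all $x\in D$. So $o(L_x)$ is an externally definable function on $D$.
\end{proof}

\begin{rem}\label{shape}
Let $L(x)$, $x\in\U$, be an externally definable family of lower rays. Cell decomposition and the monotonicity theorem in $N$, together with Fact~\ref{BP}, give a finite partition of $\U$ into convex sets with the following property. On each piece, either $L(x)$ is constant, or it is defined by $y<g(x)$ or by $y\leq g(x)$, where $g$ is $T$-definable in $N$ and is continuous and strictly monotone on an interval of $N$ containing the piece.
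\end{rem}

\subsection{The Fubini theorem}

\begin{prop}\label{fubini}
If $\varphi$ is admissible on $\U^2$, then $\iint\varphi\,dy\,dx=\iint\varphi\,dx\,dy$.
\end{prop}

\begin{proof}
\emph{Reduction to a downward closed set.} The identity is linear in $\varphi$, is unaffected by $x\mapsto-x$, and holds for the indicator function of a product. The $j$th ray in the decomposition of $\varphi(x,\cdot)$ and its coefficient are first-order definable from $\varphi$. So we may assume that $\varphi$ is the indicator function of an admissible set $\{(x,y):x\in I_0,\ y\in L(x)\}$, where $I_0$ is convex and each $L(x)$ is a lower ray.

Take the largest initial segment of $I_0$ on which $L$ is weakly monotone, then the largest such initial segment of the remainder, and so on. By Remark~\ref{shape} this stops after finitely many steps, and the pieces are invariant. After a reflection we may thus assume that $L$ is weakly decreasing on $I_0$. Adding the product $\{x:x<I_0\}\times\U$, we reduce to $\varphi=1_Z$, where $Z$ is admissible and downward closed in both coordinates.

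\medskip
\emph{The boundary chain.} Write $Z_x=\{y:(x,y)\in Z\}$ and $Z^y=\{x:(x,y)\in Z\}$. Let $P$ be the disjoint union of two copies of $\U$, whose elements we call \emph{columns} $x$ and \emph{rows} $y$. Order the columns increasingly and the rows decreasingly. Put $x\prec y$ if $(x,y)\in Z$, and $y\prec x$ otherwise. Since $Z$ is downward closed, this is a linear order on $P$.

For an initial segment $\xi$ of $P$, let $A(\xi)$ be the set of columns in $\xi$ and $B(\xi)$ the set of rows outside $\xi$. Both are lower rays of $\U$. If both are invariant, call $\xi$ invariant and put $\alpha(\xi)=o(A(\xi))$, $\beta(\xi)=o(B(\xi))$. Every invariant lower ray is of the form $A(\xi)$, and also of the form $B(\xi')$, for invariant $\xi,\xi'$. Hence, by Lemma~\ref{param}, there is a finite strictly increasing chain of invariant initial segments, from $\emptyset$ to $P$, with the following property. For consecutive members $\xi\subsetneq\xi'$, let $I$ and $J$ be the sets of columns and of rows in $S=\xi'\mi\xi$. Then
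\begin{itemize}
\item $o(Z_x)$ has a constant value $u$ on $I$, and $o(Z^y)$ has a constant value $w$ on $J$;
\item all or none of the $Z_x$ with $x\in I$ are $T$-definable, and likewise for the $Z^y$ with $y\in J$.
\end{itemize}
If $I$ or $J$ is empty, choose $u$ or $w$ arbitrarily in $\{0,1\}$. We claim that
\begin{equation}\label{corner}
(\alpha(\eta)-w)(\beta(\eta)-u)=0\qquad\text{for }\eta=\xi\text{ and }\eta=\xi'.
\end{equation}
Grant this. We have $\chi(I)=\alpha(\xi)-\alpha(\xi')$ and $\chi(J)=\beta(\xi')-\beta(\xi)$, so \eqref{corner} gives
\[
u\chi(I)-w\chi(J)=\alpha(\xi)\beta(\xi)-\alpha(\xi')\beta(\xi').
\]
The two iterated integrals are $-\sum u\chi(I)$ and $-\sum w\chi(J)$, summed along the chain. Their difference telescopes, and it vanishes because $\alpha(\emptyset)=\beta(P)=0$.

Transposing $Z$ reverses $P$, so it suffices to prove \eqref{corner} for $\eta=\xi$. Write $A=A(\xi)$ and $B=B(\xi)$. If some nonempty initial segment of $S$ consists of columns, then $Z_x=B$ for these columns, and $u=\beta(\xi)$. If some nonempty initial segment consists of rows, then $w=\alpha(\xi)$. Otherwise columns and rows are both coinitial in $S$, and $S$ contains a sequence
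\[
x_1\succ y_1\succ x_2\succ y_2\succ\cdots.
\]
Choose $M$ containing this sequence such that $Z$, $A$, $B$ are $M$-invariant. We show that $\alpha(\xi)\neq\beta(\xi)$ and that $u=w$. As all four numbers are $0$ or $1$, this proves \eqref{corner}.

\medskip
\emph{Proof that $\alpha(\xi)\neq\beta(\xi)$.} We must show that $A^c$ is open-like if and only if $B$ is. The ray $A^c$ has no minimum and $B$ has no maximum. Since columns and rows are both coinitial in $S$, the ray $A^c$ has a small coinitial subset if and only if $B$ has a small cofinal subset. In that case both are open-like.

Otherwise, by Lemma~\ref{rays}(i), $A^c$ begins with a nonalgebraic type $p$ over $M$, and $B$ ends with such a type $p'$. There are $x\prec y\prec x'$ with $x,x'\in p$ and $y\in p'$, so $Z$ neither contains nor misses $p\times p'$. Thus $p\times p'$ is not a single type, and for $a\in p$ some element of $M\la a\ra$ lies in $p'$. So there is a function $f$, $T$-definable over $M$, continuous and strictly monotone on an interval containing $p$, with $f(p)=p'$.

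All points $(a,f(a))$ with $a\in p$ have the same type over $M$. If $f$ were increasing, each point of $p\times p'$ would lie coordinatewise between two such points, and $Z$ would contain or miss $p\times p'$. So $f$ is decreasing. Now $A^c$ is open-like exactly when $p$ lies immediately to the right of an element of $M\cup\{-\infty\}$. Similarly, $B$ is open-like exactly when $p'$ lies immediately to the left of an element of $M\cup\{+\infty\}$. These conditions are equivalent, because $f$ and $f^{-1}$ have one-sided limits.

\medskip
\emph{Proof that $u=w$.} Suppose first that the $Z_x$, $x\in I$, are $T$-definable, with endpoints $h(x)$. We have $y_{i-1}\leq h(x_i)\leq y_i$, so the externally definable set $h(I)\cap J$ is infinite. It therefore contains an interval, and hence some $b=h(a)\notin M$. By invariance $b=f(a)$ for a function $f$ that is $T$-definable over $M$. The type $p$ of $a$ over $M$ is nonalgebraic, and $f$ is strictly monotone on it. By invariance again, for all $a'\in p$, the ray $Z_{a'}$ is $(-\infty,f(a'))$ if $u=1$ and $(-\infty,f(a')]$ if $u=0$. So $f$ is decreasing on $p$, and $Z^b$ is $(-\infty,a)$ if $u=1$ and $(-\infty,a]$ if $u=0$. Thus $w=u$. The case in which the $Z^y$, $y\in J$, are $T$-definable is symmetric.

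Now suppose that none of these fibers is $T$-definable. By Remark~\ref{shape}, after discarding finitely many terms of the sequence, we have $Z_x=\{y:y<g(x,t)\}$ on all the intervals $[x_{i+1},x_i]$. Here $g$ is definable without parameters, $t$ is in $N$, and $g(\cdot,t)$ is continuous and strictly decreasing on these intervals in $N$. Let $k_i(t)$ be the solution of $g(x,t)=y_i$ in $(x_{i+1},x_i)$. The function $k_i$ is $T$-definable over $M$, and $Z^{y_i}=\{x:x<k_i(t)\}$. Choose $s$ in $\U$ with the same type as $t$ over $M$, and put
\[
E=\{x\in N:g(x,s)>g(x,t)\}.
\]
By Lemma~\ref{rays}(ii), $u=1$ if and only if $x_i\in E$. Also, $w=1$ if and only if $k_i(s)>k_i(t)$, and this is equivalent to $k_i(t)\in E$ because $g(\cdot,s)$ is decreasing on $[x_{i+1},x_i]$. If $u\neq w$, then membership in $E$ alternates along $x_1>k_1(t)>x_2>\cdots$. This contradicts the o-minimality of $N$.
\end{proof}

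Define $\int$ and $\chi$ on $\U^n$ by iterated integration, using Lemma~\ref{param}.

\begin{thm}\label{adm}
The integral of an admissible function does not depend on the order of the variables. The function $\chi$ on admissible sets is additive and multiplicative, is invariant under bijections with admissible graph, and extends the o-minimal Euler characteristic.
\end{thm}

\begin{proof}
Proposition~\ref{fubini} allows us to exchange any two adjacent variables. Integrating over the graph of a bijection in two orders gives $\chi$ of its domain and $\chi$ of its range. Additivity and multiplicativity are clear, and a $T$-definable cell of dimension $d$ has $\chi=(-1)^d$.
\end{proof}

\section{Definable sets in $T$-convex valued fields}

In this section and the next, we fix a structure
\[
\cM=(R,\OO_1,\dots,\OO_r),\qquad\OO_1\subsetneq\dots\subsetneq\OO_r\subsetneq\OO_{r+1}=R,
\]
where $R\models T$ and the $\OO_i$ are $T$-convex. \emph{Definable} means definable in $\cM$ with parameters. The main case is $r=1$, but the case $r=2$ is needed for Theorem~\ref{dich}.

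\subsection{Quantifier elimination}

The \emph{gap of} a proper convex subring is the gap just above it.

\begin{fact}\label{tconv}
Let $\OO$ be a proper $T$-convex subring of $K\models T$.
\begin{enumerate}[(i)]
\item If $a$ realizes the gap of $\OO$, then exactly two $T$-convex subrings of $K\la a\ra$ meet $K$ in $\OO$, and exactly one of them contains $a$ \cite[Remark 3.8]{DL}.
\item The structure induced by $(K,\OO)$ on the residue field is o-minimal \cite[Theorem A]{D97}.
\end{enumerate}
\end{fact}

For $K\prec K'$, let $\OO^{\min}$ be the convex hull of $\OO$ in $K'$, and let
\[
\OO^{\max}=\{x\in K':|x|<c\text{ for all }c\in K\text{ with }c>\OO\}.
\]
Both rings are $T$-convex. Indeed, let $f$ be continuous and definable without parameters, and put $\bar f(a)=\max_{|x|\leq a}|f(x)|$. Then $\bar f$ maps $\OO^{>0}$ into $\OO$, which settles the case of $\OO^{\min}$. For $c>\OO$ in $K$, the $T$-definable set $\{a:\bar f(a)<c\}$ contains $\OO^{>0}$, and hence an element above $\OO$. This settles the case of $\OO^{\max}$.

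\begin{lem}\label{indep}
If $a$ realizes the gap of $\OO_i$, then no element of $R\la a\ra$ realizes the gap of $\OO_j$ for $j\neq i$. Consequently, for $J\sub\{1,\dots,r\}$, every $T$-definable subset of $R^J$ contains or misses some box $\prod_{i\in J}(a_i,b_i)$ with $0<a_i\in\OO_i<b_i$.
\end{lem}

\begin{proof}
Otherwise a $T$-definable function, strictly monotone on an interval, carries one gap to the other, so each of the two rings is definable from the other. The image of the smaller ring in the residue field of the larger is a proper convex subring. This contradicts Fact~\ref{tconv}(ii).

It follows that a realization of the gap of $\OO_j$ also realizes the gap of $\OO_j^{\min}$ in $R\la a\ra$. By induction on $|J|$, all tuples realizing the gaps of the $\OO_i$, $i\in J$, have the same type over $R$ in the language of $T$. Compactness gives the second assertion.
\end{proof}

For $r=1$ the next lemma is due to van den Dries and Lewenberg \cite[Theorem 3.10]{DL}, whose argument we follow.

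\begin{lem}\label{qe}
The theory of the structures $\cM$, with constants $c_i\in\OO_{i+1}\mi\OO_i$ for $1\leq i\leq r$, is universal and eliminates quantifiers. Hence $\cM$ has definable Skolem functions, and every definable function agrees piecewise with $T$-definable functions.
\end{lem}

\begin{proof}
The axioms are universal. Let $K$ be a common substructure of two models, the second of which is $|K|^+$-saturated, and let $a$ lie in the first. We embed $K\la a\ra$ into the second over $K$. If $K\la a\ra$ realizes none of the $r$ gaps, then its rings are the convex hulls of those of $K$, and any embedding in the language of $T$ will do. Otherwise we may change the generator so that $a$ realizes the gap of $\OO_i\cap K$. By Lemma~\ref{indep}, the other gaps are not realized. By saturation, choose a realization $b$ of the same gap such that $b\in\OO_i$ if and only if $a\in\OO_i$. Then $a\mapsto b$ is an embedding, by Fact~\ref{tconv}(i).

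Every substructure is therefore elementary. By compactness, Skolem functions are given piecewise by terms.
\end{proof}

\begin{rem}\label{nf}
It follows that the indicator function of a definable set is a $\Z$-linear combination of indicator functions of sets
\begin{equation}\label{basic}
\{x\in A:f_i(x)\in\OO_i\text{ for all }i\in J\},
\end{equation}
where $A$ and the functions $f_i\geq0$ are $T$-definable and $J\sub\{1,\dots,r\}$. Here several conditions involving the same ring are merged by taking the maximum of the absolute values.
\end{rem}

\subsection{The Euler characteristics}

Take $\U\succ R$ with $R$ small. For $\epsilon\in\{\pm1\}^r$, let $\cM^\epsilon$ be the expansion of $\U$ by $\OO_i^{\min}$ when $\epsilon_i=-1$ and by $\OO_i^{\max}$ when $\epsilon_i=1$. By Lemma~\ref{qe}, $\cM\prec\cM^\epsilon$, and all definable sets of $\cM^\epsilon$ are admissible. For a definable set $X$ of $\cM$, put
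\[
\chi_\epsilon(X)=\chi(X(\cM^\epsilon)).
\]
Define $\int\varphi\,d\chi_\epsilon$ in the same way for a definable function $\varphi$ with finite image in $\Z$.

\begin{prop}\label{euler}
The function $\chi_\epsilon$ is additive, multiplicative, and invariant under definable bijections. It extends the o-minimal Euler characteristic. If $\MM_i$ is the maximal ideal of $\OO_i$, then
\[
\chi_\epsilon(\OO_i^{>0})=\tfrac12(\epsilon_i-1),\qquad\chi_\epsilon(\OO_i)=\epsilon_i,\qquad\chi_\epsilon(\MM_i)=-\epsilon_i.
\]
For definable $\varphi(x,y)$, the function $x\mapsto\int\varphi(x,y)\,d\chi_\epsilon(y)$ is definable, and its integral is $\int\varphi\,d\chi_\epsilon$.
\end{prop}

\begin{proof}
The first two assertions follow from Theorem~\ref{adm}. The downward closure of $\OO_i^{\min}$ is open-like and that of $\OO_i^{\max}$ is closed-like, which gives the first two values. The third follows because inversion maps $\MM_i^{>0}$ onto $R^{>0}\mi\OO_i$.

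For the last assertion we may assume that $y$ is a single variable. It suffices to show that the partial integral in $\cM^\epsilon$ is definable with parameters from $R$. Write $\varphi$ as in Remark~\ref{nf}, and let $L$ be a ray in the decomposition \eqref{decomp} of $\varphi(x,\cdot)$. If $L$ is $T$-definable, then $o(L)$ is given by a first-order condition. If not, then one of the finitely many functions $f_i(x,\cdot)$ is continuous and strictly monotone on an interval around the gap determined by $L$, and carries this gap to the gap of the $i$th ring. Then $o(L)$ is determined by $\epsilon_i$ and the direction of monotonicity. All these conditions are first-order in $x$ over $R$.
\end{proof}

\begin{rem}[Quotient sorts]\label{quot}
Let $S$ be a finite product of sorts of the forms $R$, $R/G$ with $G$ a definable convex subgroup, and $\RV_0=R^\times/(1+\MM_1)\cup\{0\}$. Let $\rho:R^n\to S$ be the quotient map. A subset of $S$ is definable if its preimage under $\rho$ is. We have $\chi_\epsilon(G)=2\chi_\epsilon(G^{>0})+1=\pm1$, so every fiber of $\rho$ has Euler characteristic $\pm1$. Define
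\[
\int_S\varphi\,d\chi_\epsilon=\int_{R^n}\varphi(\rho(x))\,\chi_\epsilon(\rho^{-1}(\rho(x)))\,d\chi_\epsilon(x).
\]
Points of $S$ have Euler characteristic $1$, and the weight on a product of sorts is the product of the weights. So definability of partial integrals and Fubini's theorem hold for these sorts. As in Theorem~\ref{adm}, invariance under definable bijections follows. For definable convex subgroups $G\sub G'$ we have $\chi_\epsilon(G'/G)=\chi_\epsilon(G')\chi_\epsilon(G)$.
\end{rem}

\section{Grothendieck semirings}

\subsection{Classification of definable sets}

Let $\dim X$ be the least dimension of a $T$-definable set containing the definable set $X\sub R^m$. We write $X\cong Y$ if there is a definable bijection between $X$ and $Y$.

\begin{lem}\label{dim}
Every definable set $X$ contains a $T$-definable set of dimension $\dim X$. If $X\cong Y$, then $\dim X=\dim Y$.
\end{lem}

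\begin{proof}
By Lemma~\ref{qe} and cell decomposition, $X$ is a finite union of nonempty sets, each cut out of a $T$-definable cell by conditions $f\in\OO_i$ and $f\notin\OO_i$ with $f$ continuous on the cell. The rings $\OO_i$ are open and closed, so each such set is open in its cell. It thus contains a $T$-definable set of the same dimension as the cell. This proves the first assertion. The second follows, because definable functions are piecewise $T$-definable.
\end{proof}

Let $G_n$ be the Grothendieck group of the definable sets of dimension at most $n$. Put $H_J=\prod_{i\in J}\OO_i^{>0}$, so that $H_\emptyset$ is a point.

\begin{lem}\label{gen}
The group $G_n$ is generated by the classes $[H_J]$ with $|J|\leq n$.
\end{lem}

\begin{proof}
Since $(0,1)\cong(0,1)\sqcup(0,1)\sqcup\{\mathrm{pt}\}$, we have $[Y\times(0,1)]=-[Y]$ in $G_n$ whenever $\dim Y<n$. By Remark~\ref{nf}, it suffices to treat a set $X$ of the form \eqref{basic} with $\dim A\leq n$. We use induction on $|J|$.

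Replace $A$ by the graph of $(f_i)_{i\in J}$, with the coordinates $f_i$ placed first, and decompose it into cells. We may then assume that $A=B\times(0,1)^d$, where $B\sub R^J$ is a cell and the $f_i$ are its coordinates. If $J=\emptyset$, then $[X]=(-1)^d[H_\emptyset]$. Otherwise, by Lemma~\ref{indep}, $B$ contains or misses a box $Q=\prod_{i\in J}(a_i,b_i)$ with $0<a_i\in\OO_i<b_i$. If $Q\sub B$, then $|J|+d\leq n$, and the part of $X$ over $Q$ is a translate of $H_J\times(0,1)^d$. Its class is $(-1)^d[H_J]$. In either case, $B\mi Q$ splits into $T$-definable pieces on each of which $f_i\leq a_i$ or $f_i\geq b_i$ for a fixed $i$. On such a piece the condition $f_i\in\OO_i$ is always true or always false, and the inductive hypothesis applies.
\end{proof}

\begin{thm}\label{class}
Two definable sets $X,Y$ are definably bijective if and only if $\dim X=\dim Y$ and $\chi_\epsilon(X)=\chi_\epsilon(Y)$ for all $\epsilon\in\{\pm1\}^r$. The $\chi_\epsilon$ together give an isomorphism from the Grothendieck ring of $\cM$ onto $\Z^{2^r}$.
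\end{thm}

\begin{proof}
The functions $\epsilon\mapsto\chi_\epsilon(H_J)=\prod_{i\in J}\frac12(\epsilon_i-1)$ form a basis of the group of integer-valued functions on $\{\pm1\}^r$. By Lemma~\ref{gen}, the map $G_n\to\Z^{2^r}$ is therefore injective for all $n$, and bijective for $n\geq r$. This proves the second assertion.

In the first assertion, necessity has been shown. For sufficiency, suppose that the invariants agree, and let $n=\dim X$. Finite sets are classified by their cardinality, so assume $n\geq1$. Then $[X]=[Y]$ in $G_n$. That is, $X\sqcup Z\cong Y\sqcup Z$ for some definable $Z$ with $\dim Z\leq n$. Enlarge $Z$ to a $T$-definable set of dimension at most $n$. By adding points or intervals, arrange that its Euler characteristic is $0$. By Lemma~\ref{dim}, $X$ contains a $T$-definable set $D$ of dimension $n$, and $D\sqcup Z\cong D$ by Fact~\ref{omin}. Hence $X\sqcup Z\cong X$. Likewise $Y\sqcup Z\cong Y$, and so $X\cong Y$.
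\end{proof}

For the rest of this section let $r=1$, $\OO=\OO_1$ and $\MM=\MM_1$. Write $\chi_g=\chi_{+1}$ and $\chi_b=\chi_{-1}$. The subscripts match those of the two specializations in \cite{Yin}.

\begin{cor}\label{semi}
The map $(\dim,\chi_g,\chi_b)$ identifies the Grothendieck semiring of $(R,\OO)$ with
\[
\{(-\infty,0,0)\}\cup\{(0,a,a):a\geq1\}\cup\{(n,a,b):n\geq1,\ a,b\in\Z\}.
\]
Addition and multiplication are $\max$ and $+$ in the first coordinate, and the usual operations in the other two. A definable set of dimension $n\geq1$ is definably bijective to a disjoint union of $(R^{>0})^n$, $(R^{>0})^{n-1}$, and finitely many points, copies of $\OO^{>0}$ and copies of $\MM^{>0}$.
\end{cor}

\begin{proof}
The values of $(\chi_g,\chi_b)$ on a point, on $\OO^{>0}$ and on $\MM^{>0}$ are $(1,1)$, $(0,-1)$ and $(-1,0)$. These generate $\Z^2$ as a monoid. The value on $(R^{>0})^n\sqcup(R^{>0})^{n-1}$ is $(0,0)$. Now apply Theorem~\ref{class}.
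\end{proof}

\subsection{The lifting map}

We recall the categories of \cite{Yin}. There, parameters come from a fixed elementary substructure, whose role is played here by $(R,\OO)$. The term \emph{finite-to-one} will mean that the fibers have bounded finite size.

The objects of $\VF_*$ are the definable subsets of the products $R^n\times\RV_0^m$ whose projection to $R^n$ is finite-to-one. The morphisms are the definable bijections. Numbering each fiber in lexicographic order identifies such an object with a definable subset of $R^{n+1}$. So $\gsk\VF_*$ is the semiring of Corollary~\ref{semi}.

An object of $\RV[k]$ is a pair $(U,f)$, where $U$ is a definable subset of some $\RV_0^m$ and $f:U\to\RV^k$ is definable and finite-to-one. A morphism is a definable bijection between the underlying sets. We write $[U]_k$ for the class of $(U,f)$, and put $\gsk\RV[*]=\bigoplus_k\gsk\RV[k]$. The lift of $(U,f)$ is
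\[
\LL(U,f)=\{(a,u)\in(R^\times)^k\times U:\rv(a)=f(u)\}.
\]
Let $\RV^{\circ\circ}=\rv(\MM\mi\{0\})$. The congruence $\isp$ is generated by the pair
\[
([1]_1,\ [1]_0+[\RV^{\circ\circ}]_1).
\]
Every blowup in the sense of \cite{Yin} is an instance of this congruence. Finally, $\RV^{\mathrm{sa}}[*]$ is the category $\RV[*]$ formed in the reduct of $(R,\OO)$ to the language of ordered valued fields.

\begin{thm}\label{lift}
For every $T$, the lifting map induces a surjective semiring homomorphism $\LL:\gsk\RV[*]\to\gsk\VF_*$. Two elements $\sum_k[U_k]_k$ have the same image if and only if they agree in the three quantities
\[
\max\{k:U_k\neq\emptyset\},\qquad\sum_k(-1)^k\chi_g(U_k),\qquad\sum_k\chi_b(U_k).
\]
Moreover, there is a unique semiring isomorphism
\[
\textstyle\int_+:\gsk\VF_*\longrightarrow\gsk\RV^{\mathrm{sa}}[*]/\isp
\]
that sends $[\LL\mathbf U]$ to the class of $\mathbf U$, for every object $\mathbf U$ of $\RV^{\mathrm{sa}}[*]$.
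\end{thm}

\begin{proof}
Let $(U,f)\in\RV[k]$ with $U\neq\emptyset$. Then $\LL(U,f)$ has dimension $k$, and its fibers over $U$ are definably bijective to $\MM^k$. By Remark~\ref{quot},
\[
\chi_g(\LL(U,f))=(-1)^k\chi_g(U),\qquad\chi_b(\LL(U,f))=\chi_b(U).
\]
These numbers depend only on $k$ and the definable bijection class of $U$. By Theorem~\ref{class}, $\LL$ is well defined on classes and has the stated kernel. It clearly respects sums and products. All the sets in the normal form of Corollary~\ref{semi} are lifts, so $\LL$ is surjective.

Corollary~\ref{semi} applies both to $(R,\OO)$ and to its reduct, which is an RCF-convex valued field. The three invariants take the same values on the normal forms in both structures. So the natural map from the semiring $\gsk\VF_*$ of the reduct to that of $(R,\OO)$ is an isomorphism. Composing its inverse with the isomorphism \eqref{HK} for RCF \cite[Theorem 5.40]{Yin} gives $\int_+$.
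\end{proof}

\subsection{Blowups in the exponential case}

Put $[\mathbf P]=[\RV^{\circ\circ}]_1-[1]_1\in\ggk\RV[*]$. After groupification, $\isp$ becomes the ideal generated by $1+[\mathbf P]$. We need one lemma, which expresses that definable maps on $R/\MM$ cannot stretch distances by much.

\begin{lem}\label{finite}
Let $\OO\subsetneq V$ be proper $T$-convex subrings of $R$, and work in $(R,\OO,V)$. Let $F$ be a definable function from a subset of $(R/\MM)^n$ to $R/V$. Then $F$ takes finitely many values on each coset of $(V/\MM)^n$.
\end{lem}

\begin{proof}
Suppose that $F$ takes infinitely many values on some coset. The preimage in $R$ of the set of these values is a finite union of convex sets, so it contains an interval $I$ of length $d>V$. By Lemma~\ref{qe}, there is a definable map $\gamma$ from $I$ into a coset of $V^n$ such that $F(\gamma(y)+\MM^n)=y+V$.

Put $\eta=d^{-1/2}$. Partition $I$ into finitely many convex sets such that, on each infinite piece, $\gamma$ agrees with a $T$-definable $C^1$ map and each derivative $\gamma_i'$ stays in one of $(-\infty,-\eta)$, $[-\eta,\eta]$, $(\eta,\infty)$. Some piece contains an interval of length $d/j$, with $j$ a positive integer. Since $\eta d/j>V$, the mean value theorem forces $|\gamma_i'|\leq\eta$ on this interval for all $i$. Take two of its points $y$ and $y'=y+d^{1/4}$. The coordinates of $\gamma(y')-\gamma(y)$ are at most $d^{-1/4}$ in absolute value, so they lie in $\MM$. Hence $y+V=y'+V$, which is false.
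\end{proof}

\begin{thm}\label{dich}
The following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is power-bounded.
\item The kernel of $\LL:\gsk\RV[*]\to\gsk\VF_*$ is $\isp$.
\item The induced map $\ggk\RV[*]/(1+[\mathbf P])\to\ggk\VF_*$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
That (i) implies (ii) is \cite[Theorem 5.40]{Yin}, and (ii) implies (iii) by groupification. Suppose that (i) fails. By Miller's dichotomy \cite{Mil}, $T$ defines without parameters an isomorphism $\exp:(R,+,<)\to(R^{>0},\cdot,<)$ with $\exp'=\exp$. By $T$-convexity, $\exp(\OO)$ is the group of positive units of $\OO$. By the mean value theorem, $\exp(\MM)=1+\MM$. So $\rv\circ\exp$ identifies $R/\MM$ with the positive part of $\RV$. In particular, every definable set in $\RV_0$ is definably bijective to a definable subset of a power of $R/\MM$.

Fix $c\in R$ with $c>\OO$, and put
\[
U_1=\rv(\exp(\OO))\cong\OO/\MM,\qquad U_c=\rv(\exp(c\OO))\cong c\OO/\MM.
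\]
The lifts of $(U_1,\mathrm{id})$ and $(U_c,\mathrm{id})$ are definably bijective to $\OO$ and $c\OO$, and hence to each other. We construct a ring homomorphism $\Theta:\ggk\RV[*]\to\Z$ that kills $1+[\mathbf P]$ and separates $[U_1]_1$ from $[U_c]_1$.

Pass to an $|R|^+$-saturated elementary extension $(R',\OO')$ of $(R,\OO)$, and let $V=\OO^{\max}\sub R'$. Then $\OO'\subsetneq V$ and $c>V$. It suffices to construct $\Theta$ for the extension, so we rename it $(R,\OO)$ and work in $(R,\OO,V)$. Choose Euler characteristics $\chi_1,\chi_2$ from Proposition~\ref{euler} with
\[
\chi_1(\OO)=1,\quad\chi_1(V)=-1,\qquad\chi_2(\OO)=\chi_2(V)=-1.
\]
For a definable $U\sub(R/\MM)^n$ and $b\in(R/V)^n$, let $U_b$ be the part of $U$ lying over $b$. Using Remark~\ref{quot}, define
\[
\theta(U)=\int_{(R/V)^n}\chi_1(U_b)\,d\chi_2(b).
\]
This is additive and multiplicative. We check that it is invariant under a definable bijection $U\to U'$, with graph $W$. By Lemma~\ref{finite}, for each $b$ only finitely many of the sets $W_{(b,b')}$ are nonempty. Hence
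\[
\int\chi_1(W_{(b,b')})\,d\chi_2(b')=\sum_{b'}\chi_1(W_{(b,b')})=\chi_1(U_b).
\]
Fubini's theorem for $\chi_2$ gives $\theta(W)=\theta(U)$, and by symmetry $\theta(W)=\theta(U')$. So $\theta$ extends to definable sets in $\RV_0$, and $\Theta([U]_k)=(-1)^k\theta(U)$ defines a ring homomorphism.

Since $\chi_1(\MM)=-1$, we have $\chi_1(V/\MM)=1$, and therefore
\begin{align*}
\theta(\OO/\MM)&=\chi_1(\OO/\MM)=-1,\\
\theta(c\OO/\MM)&=\chi_1(V/\MM)\,\chi_2(c\OO/V)=1,\\
\theta(R/\MM)&=\chi_1(V/\MM)\,\chi_2(R/V)=1.
\end{align*}
The set $\RV^{\circ\circ}$ consists of two copies of $\{x:x<\OO\}/\MM$, so it is definably bijective to $(R\mi\OO)/\MM$. Thus $\theta(\RV^{\circ\circ})=2$, and $\Theta(1+[\mathbf P])=1-(2-1)=0$. But $\Theta([U_1]_1)=1$ and $\Theta([U_c]_1)=-1$. So (iii) fails.
\end{proof}

\section{Generalized Euler characteristic without $T$-convexity}

Let $R$ be any model of $T$, and let $R^{\mathrm{Sh}}$ be its expansion by all externally definable sets. By Fact~\ref{BP}, the definable sets of $R^{\mathrm{Sh}}$ are exactly the externally definable ones. They include all sets definable in an expansion of $R$ by convex subsets of $R$. Fix an $|R|^+$-saturated $N_0\succ R$, and take $\U\succ R$ with $N_0$ of small cardinality.

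\subsection{Externally definable functions and rays}

\begin{lem}\label{piece}
Let $F:X\to R$, with $X\sub R^n$, have externally definable graph. Then the graph of $F$ is covered by the graphs of finitely many $T$-definable functions.
\end{lem}

\begin{proof}
Let $R'$ be maximal among the substructures of $N_0$ that contain $R$ and in which $R$ is cofinal. By \cite[Theorem 2.12]{DL}, every $R'$-bounded element of $N_0$ is infinitely close to an element of $R'$. By the Marker--Steinhorn theorem \cite{MS}, traces on $R'$ of $T$-definable sets of $N_0$ are then $T$-definable in $R'$. So the graph of $F$ is $Y\cap R^{n+1}$ for some $Y$ that is $T$-definable in $R'$.

Since $R^{>0}$ is coinitial in $R'^{>0}$, the point $F(x)$ is not interior to the fiber $Y_x$, and is thus a boundary point of it. Hence there are finitely many functions $g_i$, $T$-definable over $R$, and a tuple $t\in R'^k$, independent over $R$ for definable closure, such that each $F(x)$ equals some $g_i(x,t)$. By independence, the set $\{s\in R^k:g_i(x,s)=F(x)\}$ then has nonempty interior. For fixed $x$ and $i$, only finitely many fibers of $g_i(x,\cdot)$ have nonempty interior, and their number is bounded uniformly in $x$. Listing the corresponding values in increasing order gives the required functions.
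\end{proof}

Now let $C_1,\dots,C_m$ be rays of $R$ such that no $C_j$ is definable in $(R,C_1,\dots,C_{j-1})$. Each of them determines a gap. Let $<_i$ be the ordering, $<$ or $>$, for which $C_i$ is a lower ray.

\begin{lem}\label{approx}
Let $D$ be $T$-definable over $R$, and let $b\in D(\U)$. There is a $b'\in D(R)$ such that $b'_j\in C_i$ whenever $b_j$ realizes the gap of $C_i$.
\end{lem}

\begin{proof}
We first show, by induction on $m$, that no $T$-definable $E\sub R^m$ contains $\prod_iC_i$ and misses $\prod_iC_i^c$. This is trivial for $m=0$. Suppose that $E$ is such a set and $m\geq1$. For $v\notin C_m$, the fiber $E_v\sub R^{m-1}$ misses $\prod_{i<m}C_i^c$. By induction, it does not contain $\prod_{i<m}C_i$. Hence
\[
\textstyle C_m=\{v:\prod_{i<m}C_i\sub E_v\},
\]
which is definable in $(R,C_1,\dots,C_{m-1})$, a contradiction.

Let $E$ be the set of $u\in R^m$ for which there is no $b'\in D(R)$ with $b'_j<_iu_i$ for all the pairs $(i,j)$ in question. Since $R\prec\U$, the point $b$ shows that $E$ misses $\prod_iC_i^c$. So some $u\in\prod_iC_i$ lies outside $E$, and this gives $b'$.
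\end{proof}

\subsection{The extension theorem}

We use two facts about theories with NIP, such as $T$. Over a model, a formula forks if and only if it divides \cite[Theorem 1.1]{CK}. A global type that does not fork over a model is invariant over it (\cite{Sh}; see \cite[\S2]{CK}).

\begin{thm}\label{ext}
Let $C_1,\dots,C_m$ be as above, with $m\geq0$, and let $e_1,\dots,e_m\in\{0,-1\}$. There is a ring homomorphism from the Grothendieck ring of $R^{\mathrm{Sh}}$ to $\Z$ that extends the o-minimal Euler characteristic and sends each $[C_i]$ to $e_i$.
\end{thm}

\begin{proof}
Since $[C_i]+[C_i^c]=[R]$, we may replace some rays by their complements and assume that all $e_i$ are $0$. Let $t$ enumerate $N_0$, with $t_i$ realizing the gap of $C_i$, and let $z$ be a corresponding tuple of variables. Let $\pi(z)$ consist of the following formulas over $\U$:
\begin{enumerate}[(a)]
\item $\neg\phi(b,z)$, for every tuple $b$ in $\U$ and every formula $\phi(x,z)$ over $R$, in the language of $T$, such that $\phi(x,t)$ has no solution in $R$;
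\item $b<_iz_i$, for every $b\in\U$ that realizes the gap of $C_i$.
\end{enumerate}
The set $\pi$ is consistent. Indeed, let $\psi(b,z)$ be a finite conjunction of its members, with $\psi$ over $R$, and suppose that $\neg\exists z\,\psi(b,z)$. Apply Lemma~\ref{approx} to the set defined by this formula. We get a tuple $b'$ in $R$ with $\neg\exists z\,\psi(b',z)$, and yet $\psi(b',t)$ holds in $N_0$. This is a contradiction.

The set $\pi$ is also invariant under the automorphisms of $\U$ over $R$. So no finite conjunction of its members divides over $R$. By the two facts above, $\pi$ extends to an $R$-invariant complete type $q(z)$ over $\U$. For an externally definable set $X=\{x\in R^n:\phi(x,t)\}$, put
\[
X^*=\{b\in\U^n:\phi(b,z)\in q\}.
\]
This set is admissible, and by (a) it does not depend on the choice of $\phi$. The operation $X\mapsto X^*$ commutes with Boolean operations, products and preimages under $T$-definable maps. It sends a $T$-definable set $D$ to $D(\U)$. By Theorem~\ref{adm}, the map $X\mapsto\chi(X^*)$ is additive and multiplicative, and it extends the o-minimal Euler characteristic.

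Let $F:X\to Y$ be an externally definable bijection. Apply Lemma~\ref{piece} to the coordinates of $F$ and of $F^{-1}$. This gives a finite partition of $X$ into externally definable sets $X_j$, and $T$-definable maps $f_j,g_j$, such that $F=f_j$ and $g_j\circ f_j=\mathrm{id}$ on $X_j$. The map $f_j$ is injective on the $T$-definable set $D_j=\{x:g_j(f_j(x))=x\}$, and $F(X_j)=f_j(D_j)\cap g_j^{-1}(X_j)$. Therefore $f_j$ maps $X_j^*$ bijectively onto $F(X_j)^*$. Summing over $j$, we obtain $\chi(X^*)=\chi(Y^*)$.

Finally, $C_i^*$ is an $R$-invariant ray that meets $R$ in $C_i$. By (b), it contains all realizations of the gap of $C_i$. So it is closed-like, and $\chi(C_i^*)=0$.
\end{proof}

\begin{cor}
No externally definable set of an o-minimal field admits an externally definable bijection onto itself minus a point. If $\OO$ is any proper convex subring of such a field $R$, then the Grothendieck ring of $(R,\OO)$ maps onto $\Z^2$.
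\end{cor}

\begin{proof}
The first assertion is immediate. For the second, apply Theorem~\ref{ext} to the downward closure of $\OO$, once with $e_1=0$ and once with $e_1=-1$. A point and $\OO^{>0}$ map to $(1,1)$ and $(0,-1)$, which generate $\Z^2$.
\end{proof}

We conclude by showing that $T$-convexity cannot be omitted from Theorem~\ref{class}.

\begin{exam}\label{four}
Let $T$ be the theory of the real exponential field, $R$ a countable model, and $V$ a proper $T$-convex subring. Enumerate the elements above $V$ as $d_0,d_1,\dots$. Choose intervals $[a_\sigma,b_\sigma]\sub R^{>0}$, indexed by the finite binary strings $\sigma$, such that $b_\sigma-a_\sigma<d_{|\sigma|}$ and
\[
a_\sigma<a_{\sigma0}<b_{\sigma0}<a_{\sigma1}<b_{\sigma1}<b_\sigma,
\]
with all consecutive differences above $V$. Each infinite branch gives a lower ray $C$, the downward closure of its points $a_\sigma$, and $\{x:x+C=C\}=V$. There are uncountably many such rays, so we may choose one that is not definable in $(R,V)$. Put
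\[
\OO=\{x:|x|\leq\exp(\exp(u))\text{ for some }u\in C\}.
\]
Since $C+1=C$, this is a proper convex subring. Both $C$ and $V$ are definable in $(R,\OO)$. Apply Theorem~\ref{ext} with $C_1$ the downward closure of $V$ and $C_2=C$. The four choices of $(e_1,e_2)$ give a homomorphism from the Grothendieck ring of $(R,\OO)$ to $\Z^4$. It is surjective, because it sends $1$, $[C_1]$, $[C_2]$, $[C_1\times C_2]$ to a basis.
\end{exam}

\end{document}
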